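\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Bi{\operatorname{Bi}}
\newcommand\cT{\mathcal T}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cJ{\mathcal J}
\newcommand\ctn{\mathcal T_n}
\newcommand\eps{\varepsilon}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\op{o_{\mathrm p}}

\title[Non-fringe subtrees without moment conditions]
{Non-fringe subtrees in conditioned Galton--Watson trees without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

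\begin{document}

\begin{abstract}
Let $S(\ctn)$ be the number of subtrees of a conditioned Galton--Watson tree with $n$ nodes. For every offspring distribution, $\log S(\ctn)$ is asymptotically normal given the large outdegrees. In the critical case with infinite variance, it is unconditionally asymptotically normal if and only if the number of leaves is. This holds in the domain of attraction of every stable law of index above $1$, but no moment condition weaker than finite variance implies it. We also find the growth rate of all real moments of $S(\ctn)$ for every offspring distribution, and precise asymptotics that solve a problem of Cai and Janson.
\end{abstract}

\maketitle

Section~\ref{Sdef} fixes the model and Section~\ref{Smain} states the results. The limit laws are proved in Section~\ref{Sclt}, and the results on moments in Sections~\ref{Smom} and~\ref{Sgen}.

\section{Definitions}\label{Sdef}

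\subsection{Subtrees}
Trees are finite, rooted and ordered. We write $|T|$ for the number of nodes of $T$, $L(T)$ for the number of leaves, and $d(v)$ for the outdegree of a node $v$. The \emph{fringe subtree} $T_v$ consists of $v$ and its descendants. The \emph{branches} of $T$ are the fringe subtrees at the children of the root. The \emph{degree sequence} lists the outdegrees in depth-first order.

A \emph{subtree} is a non-empty connected set of nodes, and a \emph{root subtree} is one that contains the root. Let $S(T)$ and $R(T)$ be their numbers. If $T$ has branches $T_1,\dots,T_d$, then
\begin{equation}\label{rec}
R(T)=\prod_{i=1}^d\bigl(1+R(T_i)\bigr),\qquad S(T)=R(T)+\sum_{i=1}^dS(T_i).
\end{equation}
Moreover,
\begin{equation}\label{bounds}
|T|\le R(T)\le S(T)\le|T|R(T),\qquad 2^{L(T)}\le R(T)\le 2^{|T|-1}\quad(|T|>1).
\end{equation}
The first chain is in \cite{CJ}. For the second, note that the internal nodes together with any set of leaves form a root subtree.

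Following Wagner \cite{W}, put $F(T):=\log(1+R(T))$ and $f(T):=\log(1+1/R(T))$. Then
\begin{equation}\label{add}
F(T)=\sum_{v\in T}f(T_v),\qquad 0<f(T)\le1/R(T).
\end{equation}
On trees with $n$ nodes, $F$, $\log R$ and $\log S$ differ by $O(\log n)$.

\subsection{Conditioned Galton--Watson trees}
Let $\xi$ be an offspring distribution, with $p_k:=\P(\xi=k)$, $p_0>0$ and $p_0+p_1<1$. Let $\Phi(z):=\E z^\xi$ have radius of convergence $r$, and put $\nu:=\E\xi$. The Galton--Watson tree $\cT$ equals $T$ with probability $p(T):=\prod_{v\in T}p_{d(v)}$, and $\ctn$ is $\cT$ conditioned on $|\cT|=n$. We take $n\equiv1\pmod h$, where $h:=\gcd\{k:p_k>0\}$ is the span.

Replacing $p_k$ by a multiple of $p_kx^k$ does not change $\ctn$. Thus we may, and always do, assume that
\begin{equation}\label{norm}
\nu=1,\qquad\text{or}\qquad \nu<1\text{ and }r=1.
\end{equation}
This covers all simply generated trees whose generator has positive radius of convergence \cite[Sections 4 and 7]{J12}.

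Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, with partial sums $\Sigma_n$. By the cycle lemma, a uniformly random cyclic shift of the degree sequence of $\ctn$ is distributed as $(\xi_1,\dots,\xi_n)$ given $\Sigma_n=n-1$. Furthermore \cite[Sections 15 and 18]{J12},
\begin{equation}\label{subexp}
\P(|\cT|=n)=n^{-1}\P(\Sigma_n=n-1)=e^{-o(n)}.
\end{equation}

Fix $d\ge2$ with $p_d>0$. As in \cite{CJ}, let $T_a$ and $T_b$ have three nodes of outdegree $d$ and otherwise only leaves. In $T_a$ two of the three are children of the root, and in $T_b$ the three form a path. Then $|T_a|=|T_b|$ and $R(T_a)-R(T_b)=2^{2d-2}-2^{d-2}>0$.

\subsection{Two local limit theorems}\label{SSllt}
Let $\eta_1,\eta_2,\dots$ be independent copies of a non-negative integer variable $\eta$ with $\P(\eta=0)>0$ and span $h$. We use the following known results.

(G) \cite[\S50]{GK}. Suppose that $\eta$ is in the domain of attraction of a stable law of index in $(1,2]$, with norming constants $D_n$. Then
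\[
D_n\P(\eta_1+\dots+\eta_n=x)=h\,g\bigl((x-n\E\eta)/D_n\bigr)+o(1)
\]
uniformly in $x\in h\mathbb Z$. The limiting density $g$ is bounded and continuous, with $g(0)>0$. The sequence $D_n$ is regularly varying, and $D_n/\sqrt n\to\infty$ if $\Var\eta=\infty$.

(B) \cite[Theorem 19.34]{J12}, \cite{AL}. Suppose that $\P(\eta=k)\sim ck^{-\beta}$ with $\beta>2$, and that $x/n$ tends to a finite limit larger than $\E\eta$. Then
\[
\P(\eta_1+\dots+\eta_n=x)\sim cn(x-n\E\eta)^{-\beta}.
\]
Given this event, the $n-1$ terms other than the largest are within $o(1)$ in total variation of independent copies of $\eta$.

\subsection{Some further notation}
The following constants are finite, since $f(T)\le1/|T|$ and $F(T)\le|T|$:
\begin{equation}\label{const}
\begin{gathered}
\mu:=\E f(\cT),\qquad \kappa:=\E\bigl[f(\cT)\bigl((1-\nu)|\cT|-1\bigr)\bigr],\\
\sigma^2:=2\E\bigl[f(\cT)\bigl(F(\cT)-\mu|\cT|\bigr)\bigr]-\Var f(\cT).
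\end{gathered}
\end{equation}
If $\nu=1$, then $\kappa=-\mu$. We call $X_n$ \emph{asymptotically normal} if $(X_n-a_n)/c_n\dto N(0,1)$ for some numbers $a_n$ and $c_n>0$. We write w.h.p.\ for ``with probability tending to 1'', and $c,C$ for positive constants that may change from line to line.

\section{Main results}\label{Smain}

Wagner \cite{W} showed that $\log S(\ctn)$ is asymptotically normal for random labelled trees. Janson \cite{J16} extended this to $\nu=1$ and $\Var\xi<\infty$, with mean $n\mu$ and variance $n(\sigma^2-\mu^2/\Var\xi)$. Cai and Janson \cite[Theorem 2.1]{CJ} proved that this variance is positive. The later theorems in \cite{RSW,RR} treat other functionals, under moment conditions. For infinite variance, normal limits are known for degree counts \cite{Th} and for counts of fixed fringe trees \cite{BHJ}, under regularity conditions on the tail.

Our first theorem assumes nothing about $\xi$. Choose integers $M=M_n$ with $n^{1/3}\le M=o(\sqrt n)$. Let $\cD_n$ be the multiset of outdegrees in $\ctn$ that exceed $M$. Let $\ell$ be their number, and $s$ the sum of the other outdegrees. For real $\theta$, define the distribution
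\[
q^\theta_k:=p_ke^{\theta k}/Z(\theta)\quad(0\le k\le M),\qquad Z(\theta):=\sum_{k\le M}p_ke^{\theta k},
\]
with mean $m(\theta)$ and variance $v(\theta)=m'(\theta)$. W.h.p.\ there is a unique $\Theta_n$ with $m(\Theta_n)=s/(n-\ell)$. Put
\[
\mu_n:=\sum_Tf(T)\prod_{w\in T}\bigl((1-\ell/n)q^{\Theta_n}_{d(w)}\bigr),\qquad \sigma_n^2:=\sigma^2-\kappa^2/v(\Theta_n).
\]
These are functions of $\cD_n$.

\begin{theorem}\label{T1}
For every offspring distribution, $\mu_n\pto\mu$, there is $c>0$ such that $\sigma_n^2\ge c$ w.h.p., and
\[
\sup_x\Bigl|\P\Bigl(\frac{\log S(\ctn)-n\mu_n}{\sigma_n\sqrt n}\le x\Bigm|\cD_n\Bigr)-\P\bigl(N(0,1)\le x\bigr)\Bigr|\pto0 .
\]
\end{theorem}

For the critical distributions not covered by \cite{CJ}, we can say exactly when the conditioning may be dropped.

\begin{theorem}\label{T2}
Let $\E\xi=1$ and $\Var\xi=\infty$. Then $\sigma^2>0$, and the following hold.

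\textup{(i)} $\log S(\ctn)$ is asymptotically normal if and only if $L(\ctn)$ is.

\textup{(ii)} We have
\begin{equation}\label{clt}
\frac{\log S(\ctn)-n\mu}{\sqrt n}\dto N(0,\sigma^2)
\end{equation}
if and only if $(L(\ctn)-np_0)/\sqrt n\dto N(0,p_0(1-p_0))$.

\textup{(iii)} A sufficient condition for \eqref{clt} is that, with $j:=h\lfloor\sqrt n\rfloor$,
\begin{equation}\label{ratio}
\limsup_{n\to\infty}\frac{\P(\Sigma_n=n-1+j)+\P(\Sigma_n=n-1-j)}{\P(\Sigma_n=n-1)}\le2 .
\end{equation}

\textup{(iv)} If $\xi$ is in the domain of attraction of a stable law of index in $(1,2]$, then \eqref{clt} holds, $\E\log S(\ctn)=n\mu+o(\sqrt n)$, and $\Var\log S(\ctn)\sim\sigma^2n$.
\end{theorem}

The limit \eqref{clt} also holds for subcritical power laws; see Remark~\ref{Rsub}. One might hope that $\log S(\ctn)$ is asymptotically normal for every critical $\xi$. This is false, and finite variance is the weakest moment condition that guarantees it.

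\begin{theorem}\label{T3}
Let $\omega(k)\ge1$ and $\omega(k)\to\infty$. There is $\xi$ with $\E\xi=1$ and $\E[\xi^2/\omega(\xi)]<\infty$ such that, along a subsequence and after an affine normalization, $\log S(\ctn)$ converges in distribution to a Bernoulli variable with mean $1/3$. In particular, $\log S(\ctn)$ is not asymptotically normal.
\end{theorem}

Theorems \ref{T1}--\ref{T3} hold equally for $R(\ctn)$, by \eqref{bounds}.

We turn to moments. Cai and Janson \cite[Theorems 2.2 and 2.4]{CJ} treat positive integer moments when $r>1$ and $\Phi'(r):=\lim_{z\nearrow r}\Phi'(z)=\infty$. We allow every $\xi$ and every real exponent $t$. Define
\begin{equation}\label{H}
H_t(z):=\sum_Tp(T)z^{|T|}\bigl((1+R(T))^t-R(T)^t\bigr).
\end{equation}

\begin{theorem}\label{T4}
For every offspring distribution and every real $t$, the limit
\[
\Lambda(t):=\lim_{n\to\infty}\tfrac1n\log\E R(\ctn)^t=\lim_{n\to\infty}\tfrac1n\log\E S(\ctn)^t
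\]
exists, and $\rho(t):=e^{-\Lambda(t)}$ is the smallest positive root of
\begin{equation}\label{root}
H_t(z)=\max_{0\le u\le r}\bigl(u-z\Phi(u)\bigr).
\end{equation}
The function $\Lambda$ is continuously differentiable, strictly increasing and strictly convex, with range $(\log p_1,\infty)$. Moreover, $n^{-1}\log S(\ctn)$ satisfies a large deviation principle with speed $n$ and rate function $\sup_t(tx-\Lambda(t))$.
\end{theorem}

Strict convexity gives $\Lambda(2)>2\Lambda(1)$, so $\Var R(\ctn)\sim\E R(\ctn)^2$ always, as expected in \cite[Remark 4.2]{CJ}. For large deviations of empirical subtree measures under exponential moment conditions, see \cite{DMS}.

Let $\tau(t):=e^{\Lambda(t)}$. Define $t_c$ by $\tau(t_c)=\Phi'(r)$, with $t_c=\infty$ if $\Phi'(r)=\infty$. Put
\[
b_n(t):=\P(|\cT|=n)\,\E R(\ctn)^t .
\]

\begin{theorem}\label{T5}
There are constants $\lambda(t),\alpha(t)\in(0,\infty)$ such that the following hold.

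\textup{(i)} If $t<t_c$, then $b_n(t)=(1+O(n^{-1}))\lambda(t)n^{-3/2}\tau(t)^n$.

\textup{(ii)} Suppose that $p_kr^k\sim c_0k^{-\beta}$ with $\beta>2$, and let $t>0$. Then
\[
b_n(t)\sim\begin{cases}\lambda(t)\,n^{-\beta}\tau(t)^n,&t>t_c,\\ \lambda(t)\,(nD_n)^{-1}\tau(t)^n,&t=t_c,\end{cases}
\]
where $D_n$ is $n^{1/(\beta-1)}$, $\sqrt{n\log n}$ or $\sqrt n$ according as $\beta<3$, $\beta=3$ or $\beta>3$.

\textup{(iii)} In all these cases, $\E S(\ctn)^t\sim\alpha(t)\E R(\ctn)^t$.
\end{theorem}

If $r>1$, then $t_c>0$. Dividing by $b_n(0)$ then shows that
\[
\E R(\ctn)^t=(1+O(n^{-1}))\gamma(t)\tau(t)^n,\qquad t<t_c,
\]
with $\gamma(t):=\lambda(t)/\lambda(0)$. This extends \cite[Theorem 2.2]{CJ} to all real exponents.

In \cite[Example 4.4]{CJ}, the moments of $R(\ctn)$ are left as an open problem for a family that, after the normalization \eqref{norm}, has $r>1$ and $\beta=4$. Theorem~\ref{T5} gives the answer: $\E R(\ctn)^m$ is asymptotic to a constant times $\tau(m)^n$ if $m\le t_c$, and to a constant times $n^{-5/2}\tau(m)^n$ if $m>t_c$.

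\begin{remark}
We do not have a necessary and sufficient condition for \eqref{clt} in terms of the tail of $\xi$ alone. For $t\ge t_c$ we obtain only the growth rate, unless (ii) applies. The restriction $t>0$ in (ii) matters only when $\nu<1$, since $t_c\ge0$ when $\nu=1$.
\end{remark}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}\label{Sclt}

We write $F(\ctn)$ as a sum over windows of the degree sequence, as in \cite{J16}. The treatment of the conditioning in Step 4 goes back to Le Cam \cite{LC}. The additional ingredients are the random tilt $\Theta_n$ and a local limit theorem that needs no regularity of $\xi$.

\subsection{The conditional limit}
Let $(X_i)$ be a sequence in $\{0,1,\dots,\infty\}$. Put $\varphi_{j,i}:=f(T)$ if $(X_i,\dots,X_{i+j-1})$ is the degree sequence of a tree $T$, and $\varphi_{j,i}:=0$ otherwise. For each $i$, at most one $\varphi_{j,i}$ is non-zero. When the $X_i$ are i.i.d.\ and $J$ is an interval, let
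\[
W_k(J):=\sum_{i\in J}\sum_{j\le k}(\varphi_{j,i}-\E\varphi_{j,i}).
\]
The proof below uses Lemmas \ref{Ltail}--\ref{Lpos}, which follow it.

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: the tilt.}
By \eqref{subexp} and Hoeffding's inequality, the proportion of nodes of outdegree $k$ in $\ctn$ tends to $p_k$ in probability, for each $k$. Since also $\ell\le n/M$,
\begin{equation}\label{mean}
\nu-\op(1)\le s/(n-\ell)\le1+o(1).
\end{equation}
Fix $\eps>0$. Then $\lim m(-\eps)<\nu$. Also $\lim m(\eps)>1$: if $\Phi(e^\eps)<\infty$, then $\nu=1$ by \eqref{norm} and tilting increases the mean, while otherwise $m(\eps)\to\infty$. Hence $\Theta_n$ exists w.h.p.\ and $\Theta_n\pto0$. Choose $\delta_n\to0$ with $|\Theta_n|\le\delta_n$ w.h.p., and call the corresponding values of $\cD_n$ \emph{typical}.

It suffices to treat an arbitrary sequence of typical values. Write $q$, $m_n$ and $v_n$ for $q^{\Theta_n}$ and its mean and variance. The means are bounded and $q_k/q_0\to p_k/p_0$, so $q\to p$. Since $f(T)\le1/|T|$, it follows that $\mu_n\to\mu$.

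By Fatou's lemma, we may pass to a subsequence with $v_n\to v\in[\Var\xi,\infty]$. By Lemma~\ref{Lpos},
\[
\sigma_n^2\to\sigma^2-\kappa^2/v\ge\sigma^2-\kappa^2/\Var\xi>0.
\]
If $v<\infty$, then $m_n\to\nu$ by uniform integrability.

\emph{Step 2: independent variables.}
Let $Y_i$ have distribution $q$, and let $I_i$ be Bernoulli with mean $\ell/n$, all independent. Put $X_i:=\infty$ if $I_i=1$, and $X_i:=Y_i$ otherwise. Let
\[
\bar I_k:=\sum_{i\le k}I_i,\qquad U_k:=\sum_{i\le k}(1-I_i)(Y_i-m_n),\qquad \cE:=\{\bar I_n=\ell,\ U_n=0\}.
\]
Shift the degree sequence of $\ctn$ cyclically at random, and replace the entries above $M$ by $\infty$. Given $\cD_n$, the result is distributed as $(X_1,\dots,X_n)$ given $\cE$.

Let $K:=\lceil n^{2/3}\rceil$. A tree with more than $K$ nodes has $f\le1/K$, and a tree with an outdegree above $M$ has $f\le2^{-M}$. Moreover, $\mu_n=\sum_j\E\varphi_{j,1}$. By \eqref{add},
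\begin{equation}\label{window}
F(\ctn)-n\mu_n=W_K([1,n])+O(n^{1/3}).
\end{equation}
Here the indices are read modulo $n$, and the centring constants in $W_K$ are still the unconditional means.

\emph{Step 3: the unconditioned limit.}
Fix $\alpha\in(0,1)$ and put
\[
N:=\lfloor\alpha n\rfloor,\qquad W:=W_K([1,N-K])/\sqrt n,\qquad U:=U_N/\sqrt{nv_n}.
\]
Let $(W^*,U^*)$ be centred Gaussian with variances $\alpha\sigma^2$ and $\alpha$, and covariance $\alpha\kappa/\sqrt v$. We claim that
\begin{equation}\label{indep}
\E[\Delta\,\psi(W,U)]\to\E\psi(W^*,U^*)
\end{equation}
whenever $\psi$ is bounded and Lipschitz and $\Delta=\Delta_n$ is a uniformly bounded function of $(I_i)$ with mean 1.

By Lemma~\ref{Ltail}, replacing $W_K$ by $W_k$ for a fixed $k$ changes $W$ by $O(e^{-ck})$ in $L^2$. Next replace every $X_i$ by $Y_i$, adjusting the centring, and replace $U_N$ by $\sum_{i\le N}(Y_i-m_n)$. This changes $W$ and $U$ by $O_k(\sqrt{\ell/n})=o(1)$ in $L^2$.

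The new pair is independent of $(I_i)$. It is a sum of $k$-dependent terms that are uniformly $o(1)$, because $M=o(\sqrt n)$, and whose variances have a bounded sum. So the central limit theorem for $k$-dependent arrays \cite{O} applies, and it remains to identify the covariances.

Suppose that $\xi_1,\xi_2,\dots$ begins with the degree sequence of $T$. Then the windows starting in $[1,|T|]$ code the fringe subtrees of $T$, and later windows are independent of this event. Summing covariances therefore shows that the first coordinate has limiting variance $\alpha$ times the expression for $\sigma^2$ in \eqref{const}, with toll function $f(T)\mathbf 1\{|T|\le k\}$. This tends to $\alpha\sigma^2$ as $k\to\infty$.

The degree sequence of $T$ has sum $|T|-1$. Hence, for the sequence $(Y_i)$,
\[
\sum_{i\ge1}\Cov\Bigl(\sum_{j\le k}\varphi_{j,1},Y_i\Bigr)=\sum_{|T|\le k}f(T)\bigl(|T|-1-m_n|T|\bigr)\prod_{w\in T}q_{d(w)} .
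\]
This is bounded, and if $v<\infty$ it tends to $\kappa$ as $n\to\infty$ and then $k\to\infty$. This proves \eqref{indep}.

\emph{Step 4: conditioning.}
Let $P_k(x):=\P(\sum_{i\le k}(Y_i-m_n)=x)$. The law of $(X_1,\dots,X_N)$ given $\cE$ has density $\Delta_1\Delta_2$ with respect to its unconditioned law, where
\[
\Delta_1:=\frac{\P\bigl(\Bi(n-N,\ell/n)=\ell-\bar I_N\mid\bar I_N\bigr)}{\P(\Bi(n,\ell/n)=\ell)},\qquad
\Delta_2:=\frac{P_{n-N-\ell+\bar I_N}(-U_N)}{P_{n-\ell}(0)} .
\]
The factor $\Delta_1$ has mean 1, and it is at most $C(1-\alpha)^{-1/2}$ by Stirling's formula. When $\Delta_1\ne0$ we have $\bar I_N\le\ell=o(n)$, and Lemma~\ref{Lllt} gives, uniformly,
\[
\Delta_2=(1-\alpha)^{-1/2}e^{-U^2/(2(1-\alpha))}+o(1).
\]
By \eqref{indep}, the law of $W$ given $\cE$ converges to the law of $W^*$ given $U^*+U'=0$, where $U'\sim N(0,1-\alpha)$ is independent of $(W^*,U^*)$. This law is $N(0,\alpha\sigma^2-\alpha^2\kappa^2/v)$.

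The rest of the sum in \eqref{window} runs over an interval of length $(1-\alpha+o(1))n$. The conditional law is invariant under cyclic shifts. So, for $\alpha>2/3$, we may move this interval and its windows into $[1,n/2]$, where the density is bounded by a constant. By Lemma~\ref{Ltail}, the rest has conditional second moment at most $C(1-\alpha+o(1))n$. Letting $\alpha\to1$, we obtain
\[
(F(\ctn)-n\mu_n)/\sqrt n\dto N(0,\sigma^2-\kappa^2/v)
\]
given $\cD_n$. The theorem follows, since $\log S(\ctn)=F(\ctn)+O(\log n)$.
\end{proof}

\begin{lemma}\label{Ltail}
Let the $X_i$ be i.i.d.\ with $\P(X_1=0)\ge p_0/2$. Then $\|\varphi_{j,i}\|_4\le Ce^{-cj}$, and
\[
\|W_{k'}(J)-W_k(J)\|_4\le Ce^{-ck}|J|^{1/2},\qquad 0\le k<k'\le\infty .
\]
\end{lemma}

\begin{proof}
Let $j\ge2$ and let $\zeta$ be the number of zeros in the window. By \eqref{bounds}, $\varphi_{j,i}\le2^{-\zeta}$, and $\E2^{-\zeta}\le(1-p_0/4)^j$. This gives the first bound.

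For fixed $j$, split $J$ into residue classes modulo $j$. Within a class the terms are independent, so the centred sum over $J$ has $L^4$ norm at most $Cj|J|^{1/2}e^{-cj}$. Now sum over $j>k$.
\end{proof}

\begin{lemma}\label{Lllt}
Let $Y_i$ be i.i.d.\ with a distribution $q$ that depends on $n$, is supported on $h\mathbb Z\cap[0,M]$ with $M=o(\sqrt n)$, and has mean $m$ and variance $v$. Suppose that $q$ converges to a distribution with span $h$ and an atom at $0$. Then, for fixed $\eps>0$, uniformly in $\eps n\le k\le n$ and $x\in h\mathbb Z$,
\[
\sqrt{2\pi kv}\,\P(Y_1+\dots+Y_k=x)=he^{-(x-km)^2/(2kv)}+o(1).
\]
\end{lemma}

\begin{proof}
We may assume $h=1$. Let $\chi(t):=|\E e^{itY_1}|^2=\E\cos t(Y_1-Y_2)$. Then $\chi(t)\le e^{-vt^2/2}$ for $|t|\le1/M$. For large $n$ we also have $v\ge c$ and $\chi(t)\le e^{-ct^2}$ on $[-\pi,\pi]$, because finitely many atoms of $q$, including $0$ and with gcd 1, have masses bounded below.

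Lindeberg's condition holds, since $M=o(\sqrt{kv})$. By Fourier inversion and dominated convergence, it suffices to show that
\begin{equation}\label{minor}
\int_{1/M\le|t|\le\pi}\chi(t)^{k/2}\,dt=o\bigl((kv)^{-1/2}\bigr).
\end{equation}
Let $k':=\lfloor k/4\rfloor$ and $\Upsilon(t):=(1-M|t|)_+$. The function $\chi^{k'}$ is a non-negative characteristic function, and $\Upsilon$ has a non-negative Fourier transform. Hence, for every real $a$,
\[
\int\chi(t)^{k'}\Upsilon(t-a)\,dt\le\int\chi(t)^{k'}\Upsilon(t)\,dt\le C(kv)^{-1/2}.
\]
So $\chi^{k'}$ has integral $O((kv)^{-1/2})$ over every interval of length $1/M$. Where $j/M\le|t|\le\min(\pi,(j+1)/M)$, the remaining factor $\chi^{k/2-k'}$ is at most $e^{-ckj^2/M^2}$. The sum of these bounds over $j\ge1$ is $o(1)$, which proves \eqref{minor}.
\end{proof}

\begin{lemma}\label{Lpos}
For every offspring distribution, $\sigma^2-\kappa^2/\Var\xi>0$.
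\end{lemma}

\begin{proof}
Take $X_i=\xi_i$, and let $G_n$ be the sum of $\varphi_{j,i}$ over all windows contained in $[1,n]$, minus $(\kappa/\Var\xi)\Sigma_n$. By Lemma~\ref{Ltail} and the covariance calculation in Step 3,
\[
n^{-1}\Var G_n\to\sigma^2-\kappa^2/\Var\xi.
\]
Take $\lfloor n/|T_a|\rfloor$ disjoint blocks of length $|T_a|$ in $[1,n]$. By orthogonality, $\Var G_n$ is at least the sum over the blocks of $\Var\E[G_n\mid\text{block}]$. It suffices to bound each term below by a positive constant.

Suppose that a block codes $T_b$, and change it to code $T_a$. This leaves $\Sigma_n$ unchanged. Let $T^0=T_b,T^1,\dots,T^k$ be the increasing sequence of trees coded by windows in $[1,n]$ that contain the block. Let $x_j$ be the factor by which the change multiplies $1+R(T^j)$. By \eqref{add}, $G_n$ increases by $\log x_k$. By \eqref{rec},
\[
x_j-1=(x_{j-1}-1)\frac{R(T^j)}{1+R(T^j)}=(x_{j-1}-1)e^{-f(T^j)} .
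\]
If $T^j$ starts $i$ positions before the block, then $f(T^j)\le2^{-\zeta_i}$, where $\zeta_i$ counts the zeros in these $i$ positions. Thus
\[
\E\sum_{j\ge1}f(T^j)\le\sum_{i\ge1}(1-p_0/2)^i\le2/p_0.
\]
So $x_k>1$ always, and $x_k-1\ge(x_0-1)e^{-4/p_0}$ with probability at least $1/2$. Hence the values of $\E[G_n\mid\text{block}]$ at $T_a$ and $T_b$ differ by at least a positive constant. These two values of the block have fixed positive probabilities, so the result follows.
\end{proof}

\subsection{Removing the conditioning}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma~\ref{Lpos} gives $\sigma^2>0$. Since $\nu=1$, \eqref{mean} shows that the outdegrees above $n^{1/3}$ have sum $\op(n)$. Choose $\eps_n\to0$ such that this sum is at most $\eps_nn$ w.h.p.\ and $\E[\xi;\xi>n^{1/3}]\le\eps_n$. Take
\[
M:=\bigl\lceil\max(n^{1/3},\sqrt{\eps_nn})\bigr\rceil.
\]
Then $\P(\xi>M)=o(n^{-1/2})$. We now also require a typical $\cD_n$ to have sum at most $\eps_nn$, so that $\ell=o(\sqrt n)$. Set $\Theta_n:=0$ when $\cD_n$ is not typical.

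Let $\cJ_n$ be the smallest interval containing $0$ and all values of $\Theta_n$. It shrinks to $\{0\}$, and $m(\theta)=1+o(1)$ uniformly on $\cJ_n$, by monotonicity.

By Lemma~\ref{Ltail}, the series $G(z):=\sum_Tf(T)p(T)z^{|T|}$ has radius of convergence larger than 1. Put
\[
z(\theta):=e^\theta/Z(\theta),\qquad g_n(\theta):=e^{-\theta}G(z(\theta)).
\]
Then $z(0)=1+o(n^{-1/2})$, and $(\log z)'=1-m(\theta)=o(1)$ on $\cJ_n$. Hence
\[
g_n(0)=\mu+o(n^{-1/2}),\qquad g_n'(\theta)=-\mu+o(1)\quad\text{uniformly on }\cJ_n .
\]
If $T$ has no outdegree above $M$, then $\prod_wq^\theta_{d(w)}=p(T)e^{-\theta}z(\theta)^{|T|}$. The other trees have more than $M$ nodes, and contribute $O(e^{-cM})$ to $G$ near 1. Since $\ell/n=o(n^{-1/2})$, we get $\mu_n=g_n(\Theta_n)+o(n^{-1/2})$ for typical $\cD_n$.

Steps 1--4 and the calculation just made also apply to the toll function $\mathbf 1\{|T|=1\}$, whose additive functional is $L$. Then $\mu$ and $\sigma^2$ become $p_0$ and $p_0(1-p_0)$, and $g_n$ becomes a function $\tilde g_n$. In both cases $v=\infty$. Thus, for any $\theta_n\in\cJ_n$,
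\begin{align}
\log S(\ctn)&=ng_n(\theta_n)-(\mu+\op(1))\,n(\Theta_n-\theta_n)+\sqrt n\,Z_n,\label{decS}\\
L(\ctn)&=n\tilde g_n(\theta_n)-(p_0+\op(1))\,n(\Theta_n-\theta_n)+\sqrt n\,\tilde Z_n.\label{decL}
\end{align}
Here the conditional laws of $Z_n$ and $\tilde Z_n$ given $\cD_n$ converge in probability to those of $Z\sim N(0,\sigma^2)$ and $\tilde Z\sim N(0,p_0(1-p_0))$.

(i) Let $\theta_n$ be a median of $\Theta_n$, and suppose that $(L(\ctn)-a_n)/c_n\dto N(0,1)$. The conditional normality of $\tilde Z_n$ forces $\sqrt n/c_n$ to be bounded. Then \eqref{decL} and the choice of $\theta_n$ show that $n(\Theta_n-\theta_n)/c_n$ is tight.

Take a subsequence along which this variable converges in distribution to some $\Theta$, and $\sqrt n/c_n\to y$. With $\Theta$ independent of $Z$ and $\tilde Z$, the variable $-p_0\Theta+y\tilde Z$ is normal and non-degenerate. By Cram\'er's decomposition theorem, $\Theta$ is normal or constant, and it is not constant if $y=0$. By \eqref{decS}, $(\log S(\ctn)-ng_n(\theta_n))/c_n$ converges to the non-degenerate normal variable $-\mu\Theta+yZ$.

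Thus every subsequence has a further subsequence along which $\log S(\ctn)$ is asymptotically normal. Normalizing by the median and the interquartile distance gives convergence along the whole sequence. For the converse, exchange \eqref{decS} and \eqref{decL}.

(ii) Take $\theta_n=0$. If $\sqrt n\,\Theta_n\pto0$, then both limits hold. Conversely, if \eqref{clt} holds, then $\sqrt n\,\Theta_n$ is tight. Any subsequential limit $\Theta$, taken independent of $Z$, makes $Z-\mu\Theta$ distributed as $Z$. Characteristic functions show that $\Theta=0$. The same argument applies to $L(\ctn)$.

(iii) Fix a typical value of $\cD_n$. Consider the probability that the terms above $M$ among $\xi_1,\dots,\xi_n$ form this multiset and that the others have sum $s\pm j$. Its ratio to the same probability with sum $s$ is
\[
e^{\mp j\Theta_n}P_{n-\ell}(\pm j)/P_{n-\ell}(0)=(1+o(1))e^{\mp j\Theta_n},
\]
uniformly, by Lemma~\ref{Lllt} and $v_n\to\infty$. So the quotient in \eqref{ratio} is at least
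\[
(2+o(1))\E[\cosh(j\Theta_n);\ \cD_n\text{ typical}].
\]
Hence \eqref{ratio} implies $\sqrt n\,\Theta_n\pto0$.

(iv) Condition \eqref{ratio} follows from (G). By (G) again, the law of the first $\lfloor3n/4\rfloor$ variables $\xi_i$ given $\Sigma_n=n-1$ has bounded density with respect to their unconditioned law. Use \eqref{window} with $X_i=\xi_i$ and $\mu$ in place of $\mu_n$, and apply Lemma~\ref{Ltail} to each half of the cyclic sum. This gives $\E(F(\ctn)-n\mu)^4=O(n^2)$, so the first two moments converge in \eqref{clt}.
\end{proof}

\begin{remark}\label{Rsub}
Let $\nu<1$ and $p_k\sim ck^{-\beta}$ with $\beta>2$. Shift the degree sequence cyclically so that its largest entry is last. By (B), we may take the other entries to be independent copies of $\xi$. The last entry is then of order $n$, so replacing it by $\infty$ changes $F$ by $\op(1)$. Lemma~\ref{Ltail} and the central limit theorem for $k$-dependent variables now give \eqref{clt}.
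\end{remark}

\subsection{A counterexample}

\begin{proof}[Proof of Theorem \ref{T3}]
Start with $p^{(0)}:=(\frac14,\frac12,\frac14)$ and $k_0:=2$. Suppose that $p^{(j-1)}$ has mean 1, support in $[0,k_{j-1}]$ and variance $V\le k_{j-1}^2$. Put $a=a_j:=jk_{j-1}^4$. For a large $k=k_j$, define
\[
p^{(j)}:=p^{(j-1)}+ak^{-2}\bigl(\delta_k+(k-1)\delta_0-k\delta_1\bigr),\qquad n=n_j:=\lfloor k^2/(2a)\rfloor ,
\]
where $\delta_i$ is the unit mass at $i$. This distribution again has mean 1.

Let $k\to\infty$ with $j$ fixed. Among $n$ independent variables with law $p^{(j)}$, the number equal to $k$ is asymptotically Poisson with mean $1/2$. Given that it is $i$, the others have a sum with mean $n-k/2+O(1)$ and variance $(1+o(1))nV$. For the total to be $n-1$, this sum must equal $n-1-ik$. By Lemma~\ref{Lllt} and dominated convergence, the number of nodes of outdegree $k$ in $\ctn$ converges to the law with weights
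\[
\frac{2^{-i}}{i!}\exp\bigl(-(i-\tfrac12)^2a/V\bigr),\qquad i\ge0 .
\]
Since $a/V\ge j$, this law tends to the Bernoulli law with mean $1/3$ as $j\to\infty$.

Choose $k_j$ so large that:
\begin{itemize}
\item the law of this number is within $1/j$ of its limit in total variation;
\item $a_j/k_j\le2^{-j-2}$ and $a_j/\omega(k_j)\le2^{-j}$;
\item $k_j>n_{j-1}$ (for $j>1$) and $n_j^{1/3}\ge k_{j-1}$;
\item passing from $p^{(j-1)}$ to $p^{(j)}$ changes the law of each $\cT_{n_i}$, $i<j$, by at most $2^{-j}$ in total variation.
\end{itemize}
The limit $p:=\lim p^{(j)}$ has mean 1 and $\E[\xi^2/\omega(\xi)]<\infty$. Its variance is infinite, because $\sum a_j=\infty$.

Now use $p$, and take $n=n_j$ with $j$ large. Then $k_{j-1}\le M<k_j$. With probabilities tending to $2/3$ and $1/3$, the multiset $\cD_n$ is empty or equals $\{k_j\}$. Let $\theta^0$ and $\theta^1$ be the corresponding values of $\Theta_n$. We have $m(\theta^0)-m(\theta^1)\ge(k_j-1)/n$ and $m'\le k_{j-1}^2$. Hence
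\[
\sqrt n\,(\theta^0-\theta^1)\ge\frac{k_j-1}{\sqrt n\,k_{j-1}^2}\ge(1-o(1))\sqrt{2j}\to\infty .
\]
By \eqref{decS} with $\theta_n=\theta^0$,
\[
\frac{\log S(\ctn)-ng_n(\theta^0)}{\mu n(\theta^0-\theta^1)}
\]
converges along $(n_j)$ to a Bernoulli variable with mean $1/3$. The last claim follows by convergence of types.
\end{proof}

\section{Moments of the number of root subtrees}\label{Smom}

Define
\[
A_t(z):=\sum_Tp(T)z^{|T|}(1+R(T))^t=\sum_na_n(t)z^n,\qquad B_t(z):=\sum_nb_n(t)z^n .
\]
Then $a_n(t)\sim b_n(t)$ by \eqref{bounds}. By \eqref{rec}, $B_t(z)=z\Phi(A_t(z))$, and so
\begin{equation}\label{fe}
A_t(z)=H_t(z)+z\Phi(A_t(z)).
\end{equation}
For positive integers $t$ this is the equation of \cite{CJ}. Treating the contribution of a small toll function as an analytic perturbation is also the method of \cite{W}. We show that $H_t$ has a larger radius of convergence than $A_t$ for every real $t$. We often omit $t$ from the notation.

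\subsection{The growth rate}

\begin{lemma}\label{Lrate}
The limit $\Lambda(t)$ exists, and $A_t$ has radius of convergence $\rho(t)$. The function $\Lambda$ is convex and strictly increasing, with range $(\log p_1,\infty)$. Moreover, $H_t(z)$ is analytic in $|z|<\rho(t-1)$, and jointly analytic in $(z,t)$ near each point $(\rho(t),t)$.
\end{lemma}

\begin{proof}
Fix $d\ge2$ with $p_d>0$. Attaching two trees and $d-2$ leaves to a new root shows that
\[
b_{n+n'+d-1}\ge p_d(2^tp_0)^{d-2}a_na_{n'}.
\]
So $j\mapsto\log a_{1-d+hj}$ is superadditive after adding a constant, and it is finite for large $j$. Fekete's lemma, \eqref{subexp} and \eqref{bounds} show that both limits in Theorem~\ref{T4} exist and equal $\lim n^{-1}\log a_n$. The function $\Lambda$ is finite and non-decreasing, and it is convex by H\"older's inequality.

Let $t<0$. A tree with $n$ nodes and at most $\eps n$ leaves has at least $(1-2\eps)n$ nodes of outdegree 1. By \eqref{bounds},
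\[
b_n(t)\le2^{t\eps n}+\P\bigl(\Bi(n,p_1)\ge(1-2\eps)n\bigr).
\]
Letting $t\to-\infty$ and then $\eps\to0$ gives $\Lambda(-\infty)\le\log p_1$.

Conversely, suppose that $p_1>0$. Consider the trees consisting of a path in which $k$ nodes have $d-1$ extra leaves attached, for any $k$. They satisfy $R(T)\le|T|2^{(d-1)k}$, so for $t<0$,
\[
b_n(t)\ge n^t[z^n]\frac{p_0z}{1-p_1z-p_d(2^tp_0)^{d-1}z^d}.
\]
The denominator vanishes in $(0,1/p_1)$, so $\Lambda(t)>\log p_1$. This is trivial if $p_1=0$. A convex non-decreasing function that everywhere exceeds its limit at $-\infty$ is strictly increasing and unbounded above.

Finally, $|(1+R)^t-R^t|\le CR^{\operatorname{Re}t-1}$ for $R\ge1$, locally uniformly in complex $t$. This gives the claims on $H_t$.
\end{proof}

The next lemma is needed mainly because $H_t$ has negative coefficients when $t<0$.

\begin{lemma}\label{Lspine}
Fix a real $t$. For $0<z<\rho$ we have $A(z)<r$ and $z\Phi'(A(z))<1$. The value $u:=A(\rho)$ is finite, and $H'(\rho)+\Phi(u)>0$. Furthermore,
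\begin{equation}\label{dich}
u<r\text{ and }\rho\Phi'(u)=1\quad\text{if }t<t_c,\qquad u=r\quad\text{if }t\ge t_c .
\end{equation}
\end{lemma}

\begin{proof}
For $z<\rho$ we have $z\Phi(A(z))=B(z)<\infty$, and $A$ is strictly increasing. Hence $A(z)<r$.

Let $\rho/2\le z<\rho$. The series $zA'(z)$ counts trees with a marked node, and we keep only the terms where this node is a leaf. Let its ancestors be $v_1,\dots,v_k$, listed towards the root. By \eqref{add}, the weight $p(T)z^{|T|}(1+R(T))^t$ equals
\[
2^tp_0z\,\prod_{j=1}^k\Bigl[zp_{d(v_j)}\prod_{T'}p(T')z^{|T'|}(1+R(T'))^t\Bigr]\exp\Bigl(t\sum_{j=1}^kf(T_{v_j})\Bigr),
\]
where $T'$ runs over the branches at $v_j$ that do not contain the marked leaf.

Summed over all choices at $v_j$, each bracket gives $z\Phi'(A(z))$. After normalization, the brackets describe $k$ independent choices. In each, $d(v_j)\ge2$ with probability
\[
1-p_1/\Phi'(A(z))\ge\delta:=1-p_1/\Phi'(A(\rho/2))>0.
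\]
If exactly $i$ of $v_1,\dots,v_j$ have outdegree at least 2, then $f(T_{v_j})\le2^{-i}$. So $\sum_jf(T_{v_j})$ has mean at most $2/\delta$. By Jensen's inequality,
\[
A'(z)\ge2^tp_0e^{-2|t|/\delta}\sum_{k\ge0}\bigl(z\Phi'(A(z))\bigr)^k .
\]
Thus $z\Phi'(A(z))<1$, which then holds for smaller $z$ too. Differentiating \eqref{fe} now gives
\[
H'(z)+\Phi(A(z))=A'(z)\bigl(1-z\Phi'(A(z))\bigr)\ge2^tp_0e^{-2|t|/\delta}.
\]
Letting $z\nearrow\rho$, we get $\rho\Phi'(u)\le1$, hence $u<\infty$ and $\Phi(u)<\infty$. We also get $H'(\rho)+\Phi(u)>0$.

If $u<r$ and $\rho\Phi'(u)<1$, then \eqref{fe} and the implicit function theorem continue $A$ analytically past $\rho$. This contradicts Pringsheim's theorem. So either $u<r$ and $\rho\Phi'(u)=1$, whence $\tau(t)<\Phi'(r)$, or $u=r$, whence $\tau(t)\ge\Phi'(r)$. This is \eqref{dich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $g(z)$ be the right-hand side of \eqref{root}, for $0<z<1/p_1$. As $\Phi$ is strictly convex, the maximum is attained at a unique point $u^*(z)$, which depends continuously on $z$. Hence $g$ is continuously differentiable, with $g'(z)=-\Phi(u^*(z))$.

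By \eqref{fe} and Lemma~\ref{Lspine}, $H(z)=A(z)-z\Phi(A(z))<g(z)$ for $0<z<\rho$. Also $u=u^*(\rho)$, so $H(\rho)=g(\rho)$. Thus $\rho$ is the smallest positive root of \eqref{root}.

The function $\rho(t)$ is continuous, and $(H-g)'(\rho)=H'(\rho)+\Phi(u)>0$. By the implicit function theorem, $\Lambda$ is continuously differentiable. The large deviation principle then follows from the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}.

Suppose that $\Lambda$ is affine, with slope $x$, on an open interval. We may assume that the interval avoids $t_c$. On it, $\rho(t)^{|T|}(1+R(T))^t$ is a positive constant times $e^{t(F(T)-x|T|)}$. By \eqref{dich}, one of the functions
\[
A_t(\rho(t)),\qquad \rho(t)\Phi'\bigl(A_t(\rho(t))\bigr)
\]
is constant there. Each expands as a sum of exponentials in $t$ with positive coefficients. The exponents are not all zero, since replacing $T_b$ by $T_a$ changes the exponent. Such a sum is strictly convex, a contradiction. Together with Lemma~\ref{Lrate}, this completes the proof.
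\end{proof}

\subsection{Precise asymptotics}

\begin{proof}[Proof of Theorem \ref{T5}\textup{(i)}]
The function $\Psi(z,w):=H(z)+z\Phi(w)$ is analytic near $(\rho,u)$. At this point $\Psi=u$, $\Psi_w=1$, $\Psi_z>0$ and $\Psi_{ww}>0$, by Lemma~\ref{Lspine}. Solving $w=\Psi(z,w)$ for $z$ and inverting shows that, near $\rho$, $A$ is an analytic function of $\sqrt{1-z/\rho}$, with
\[
A(z)=u-\sqrt{2\rho\Psi_z/\Psi_{ww}}\,\sqrt{1-z/\rho}+\cdots .
\]
The other points with $z^h=\rho^h$ behave in the same way, since $A(z)/z$ is a series in $z^h$.

At all remaining points of the circle $|z|=\rho$ we have $|A(z)|<u$, because $a_n>0$ for all large $n\equiv1\pmod h$. There $|\Psi_w|<1$, so $A$ continues analytically. Singularity analysis \cite[Chapter VI]{FS} gives the stated expansion for $a_n$, with
\[
\lambda(t)=h\sqrt{\frac{H_t'(\rho)+\Phi(u)}{2\pi\Phi''(u)}} .
\]
The difference $a_n-b_n=[z^n]H$ is exponentially smaller.
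\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}\textup{(ii)}]
Now $h=1$, $u=r$, and $H$ has non-negative coefficients. Let $\eta$ have probability generating function $\Phi(rx)/\Phi(r)$, and put $y:=\rho\Phi(r)/r$. By \eqref{fe}, $H(\rho)/r=1-y$.

Consider a Galton--Watson tree with weighted nodes. With probability $y$ a node is \emph{regular}: it has weight 1 and $\eta$ children. Otherwise it has no children, and its weight has probability generating function $H(\rho x)/H(\rho)$. The mean number of children is $y\E\eta=\rho\Phi'(r)\le1$. The weights are positive integers with an exponential moment, and their mean is
\[
w:=\rho\bigl(H'(\rho)+\Phi(r)\bigr)/r.
\]
By \eqref{fe}, the generating function of the total weight satisfies the same equation as $A(\rho x)/r$. This equation determines the coefficients recursively, so the two are equal.

Take an i.i.d.\ sequence of such nodes. Let $K$ be the first index at which the sum of the weights is at least $n$. Let $\cE_n$ be the event that this sum equals $n$, and let $J$ be the number of regular nodes among the first $K$. By the cycle lemma,
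\begin{equation}\label{mix}
a_n\rho^n/r=\E\bigl[\mathbf 1_{\cE_n}K^{-1}\P(\eta_1+\dots+\eta_J=K-1\mid J,K)\bigr],
\end{equation}
with $(\eta_i)$ independent of $(J,K,\cE_n)$. The renewal theorem gives $\P(\cE_n)\to1/w$. By Chernoff bounds, $K=(1+o(1))n/w$ and $J=(y+o(1))K$, outside an event of probability smaller than any power of $n$.

If $t>t_c$, then $y\E\eta<1$. Inserting (B) in \eqref{mix} gives $a_n\sim\lambda(t)n^{-\beta}\rho^{-n}$, with
\[
\lambda(t)=c_0\,\rho\,w^{\beta-1}\bigl(1-\rho\Phi'(r)\bigr)^{-\beta}.
\]

If $t=t_c$, then $y\E\eta=1$, so $K-J\E\eta$ is a sum of $K$ terms of a centred bounded i.i.d.\ sequence. By Anscombe's theorem, $(K-J\E\eta)/\sqrt n$ has a centred normal limit. This remains true given $\cE_n$. Indeed, stopping instead when the weights first reach $n-\sqrt n$ changes the sum by $\op(\sqrt n)$, and the conditional probability of $\cE_n$ at that time tends to $1/w$ in probability.

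The norming constants for $\eta$ are asymptotically proportional to $D_n$. By (G), the conditional probability in \eqref{mix} is
\[
D_n^{-1}\bigl(\tilde g((K-J\E\eta)/D_n)+o(1)\bigr),
\]
for a bounded continuous $\tilde g\ge0$ with $\tilde g(0)>0$. The argument of $\tilde g$ tends to $0$ if $\beta\le3$, and has a normal limit if $\beta>3$. In both cases $nD_na_n\rho^n$ has a positive limit.
\end{proof}

\begin{remark}
Let $\sigma_0^2:=\sigma^2-\mu^2/\Var\xi$. In \cite[Remark 2.5]{CJ} it is conjectured that the log-normal prediction $\Lambda(m)=m\mu+m^2\sigma_0^2/2$ never holds. For fixed $\xi$ it fails for all large $m$, since $\Lambda(m)\le m\log2$. However, for every large $m$ it does hold for some $\xi$.

Take $p_0=p_2=\eps$ and $p_1=1-2\eps$, with $0<\eps\le1/4$. The quantity $\Lambda(m)-m\mu-m^2\sigma_0^2/2$ is continuous in $\eps$. For $\mu$ and $\sigma_0^2$ this follows by dominated convergence, and for $\Lambda$ because a small change of $\eps$ multiplies $p(T)$ by $(1+o(1))^{|T|}$. For large $m$ the quantity is negative at $\eps=1/4$. We show that it is positive for small $\eps$.

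We have $\P(|\cT|=k)\le\eps$ for all $k$, and $f(T)F(T)\le\log(1+|T|)/|T|$. So $\mu$ and $\sigma_0^2$ are $O(\eps\log^2\eps)$. On the other hand, let $z<\rho(1)$ and $\delta:=1-(1-2\eps)z$. Since $H_1=A_0$, equation \eqref{fe} gives
\[
\delta A_0\ge\eps z,\qquad \delta A_1\ge A_0+\eps zA_1^2\ge2A_1\sqrt{\eps zA_0}.
\]
Thus $\delta^3\ge4\eps^2z^2$. As $\rho(1)\ge1/2$, we get $\Lambda(m)\ge\Lambda(1)\ge\eps^{2/3}-2\eps$. The claim follows by the intermediate value theorem.
\end{remark}

\section{General subtrees}\label{Sgen}

Fix $t$. Define a random variable $V$ as follows. For each $d\ge1$, each position $i\le d$ and each choice of trees $(T_j)_{j\le d,\,j\ne i}$, let
\begin{equation}\label{V}
V=\prod_{j\ne i}\bigl(1+R(T_j)\bigr)^{-1}\quad\text{with probability}\quad \rho p_d\prod_{j\ne i}p(T_j)\rho^{|T_j|}\bigl(1+R(T_j)\bigr)^t .
\end{equation}
These probabilities sum to $\rho\Phi'(u)\le1$, and we let $V=0$ with the remaining probability. Then $\P(V=1)=\rho p_1<1$, and otherwise $V\le1/2$. With independent copies $V_i$ of $V$, put
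\[
Q_\infty:=1+V_1+V_1V_2+\cdots,\qquad\alpha(t):=\E Q_\infty^t\in(0,\infty).
\]
For $t=1$ this gives $\alpha(1)=1/(1-\rho\Phi'(A_0(\rho)))$, the constant found in \cite[Section 5]{CJ}.

\begin{proof}[Proof of Theorem \ref{T5}\textup{(iii)}]
From (i) and (ii) we use only that $a_{n+h}/a_n\to\rho^{-h}$. Let $Q(T):=S(T)/R(T)\ge1$. By \eqref{rec},
\begin{equation}\label{Q}
Q(T)=1+\sum_{i=1}^dQ(T_i)\frac{R(T_i)}{1+R(T_i)}\prod_{j\ne i}\frac1{1+R(T_j)} .
\end{equation}
Let $Q_n$ and $Q_n'$ be the values of $Q$ at random trees with $n$ nodes, chosen with weights $p(T)(1+R(T))^t$ and $p(T)R(T)^t$ respectively. These two laws have densities $1+O(1/n)$ with respect to each other, and
\[
\E S(\ctn)^t/\E R(\ctn)^t=\E(Q_n')^t.
\]
So it suffices to show that $Q_n$ has bounded moments of every order and converges in distribution to $Q_\infty$.

Under the second law, condition on the sizes $n_1,\dots,n_d$ of the branches. Then $Q(T_i)$ is distributed as $Q_{n_i}$. Since $R(T_j)\ge n_j$, the coefficients of the $Q(T_i)$ in \eqref{Q} are bounded by numbers with sum
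\[
\Gamma:=\sum_i\prod_{j\ne i}(1+n_j)^{-1}.
\]
If $d\ge2$ and $n\ge4$, then $\Gamma\le5/6$. Moreover,
\begin{equation}\label{Gamma}
\Gamma\le d\,2^{-(d-1)/2}\bigl(n-\max_in_i\bigr)^{-1/2}\le C\bigl(n-\max_in_i\bigr)^{-1/2},
\end{equation}
because the product of $1+n_j$ over all branches but a largest one is at least $\max(2^{d-1},n-\max_in_i)$.

The probability that $d=1$ is $p_1a_{n-1}/b_n\to\rho p_1$, so it is at most some $1-\delta<1$ for large $n$. Fix $k\ge1$, and suppose that $\|Q_j\|_k\le x$ for all $j<n$. Minkowski's inequality, applied conditionally, gives
\[
\E Q_n^k\le\bigl(1+O(1/n)\bigr)\bigl((1-\delta)(1+x)^k+\delta(1+5x/6)^k\bigr).
\]
This is at most $x^k$ when $x$ and $n$ are large. By induction, $\sup_n\|Q_n\|_k<\infty$.

Now fix $N$. The event that at most $N$ nodes lie outside a largest branch splits into finitely many cases, indexed by $d$, $i$ and $(T_j)_{j\ne i}$. By the convergence of $a_{n+h}/a_n$, the probability of each case tends to the corresponding probability in \eqref{V}. In each case, \eqref{Q} gives $Q=1+VQ(T_i)+o(1)$, and $Q(T_i)$ is distributed as $Q_{n-O(1)}$. Outside this event, the conditional mean of $Q-1$ is $O(N^{-1/2})$, by \eqref{Gamma}.

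Let $w_n$ be the $L^1$ Wasserstein distance between $Q_n$ and $Q_\infty$; it is bounded. The variable $Q_\infty$ is distributed as $1+VQ_\infty$, with $V$ independent of $Q_\infty$. Letting $n\to\infty$ and then $N\to\infty$, we obtain
\[
\limsup w_n\le\E V\cdot\limsup w_n.
\]
Since $\E V<1$, it follows that $w_n\to0$.
\end{proof}

\end{document}
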